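\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of Convergence to Equilibrium for the Cahn--Hilliard
Equation with Wentzell Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Wu proved that, for an analytic nonlinearity, every solution of the
Cahn--Hilliard equation with Wentzell boundary condition tends to a single
equilibrium at an algebraic rate in $H^3(\Omega)\cap H^3(\Gamma)$. We give a
short proof of the full theorem. A quadratic penalty of finite rank makes the
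energy convex and reduces the \L ojasiewicz--Simon inequality to the classical
inequality for one analytic function on $\R^N$. Adding the squared norm of the
chemical potential to the energy then shows that the orbit has finite length in
the energy space. Neither precompactness of the orbit nor its $\omega$-limit
set is needed.\\
\textbf{Keywords}: Cahn--Hilliard equation, Wentzell boundary condition,
\L ojasiewicz--Simon inequality, convexity, convergence rate.
\end{abstract}

\section{Introduction}

We study the long-time behavior of the Cahn--Hilliard equation
\begin{equation}\label{ch}
u_t=\Delta\mu,\qquad \mu=-\Delta u+f(u)\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
with the Wentzell boundary condition
\begin{equation}\label{wen}
\Delta\mu+b\,\partial_\nu\mu+c\mu=0\qquad\text{on }(0,\infty)\times\Gamma,
\end{equation}
the variational boundary condition
\begin{equation}\label{var}
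-\alpha\Delta_\parallel u+\partial_\nu u+\beta u=\frac{\mu}{b}
\qquad\text{on }(0,\infty)\times\Gamma,
\end{equation}
and the initial condition
\begin{equation}\label{ini}
u(0)=u_0 .
\end{equation}
The domain $\Omega\subset\R^n$, $n=2,3$, is bounded. Its boundary $\Gamma$ is
smooth, with outer normal $\nu$ and Laplace--Beltrami operator
$\Delta_\parallel$. The constants $\alpha,\beta,b,c$ are positive.

Equation \eqref{ch} models the separation of a binary mixture into two phases
\cite{CH}. Convergence of its solutions to equilibrium was proved by Rybka and
Hoffmann \cite{RH} for Neumann conditions, and by Wu and Zheng \cite{WZ} and
Chill, Fa\v{s}angov\'a and Pr\"uss \cite{CFP} for a dynamic boundary condition.
Gal \cite{Gal,Gal2} introduced \eqref{wen}--\eqref{var} to describe a permeable
wall and showed that the problem is well posed. Wu \cite{Wu} then proved
convergence to equilibrium, with a rate in higher norms. Our purpose is to give
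a simpler proof of Wu's theorem.

\begin{remark}
As in \cite{Wu}, we take $\alpha=\beta=b=c=1$; for other values see
Remark~\ref{constants}. The norm of $L^2(\Omega)$ is written $\|\cdot\|$.
\end{remark}

The hypotheses on $f$ are those of \cite{Wu}.
\begin{itemize}
\item[(\textbf{F1})] $f$ is real analytic on $\R$.
\item[(\textbf{F2})] $|f(s)|\le C(1+|s|^p)$ for some $p>0$, with $p<5$ if $n=3$.
\item[(\textbf{F3})] $\liminf_{|s|\to\infty}f'(s)>0$.
\end{itemize}
We use (\textbf{F2}) only in quoting the existence of the solution. For
$k\ge1$ let
\[
V^k=\{v\in H^k(\Omega): v|_\Gamma\in H^k(\Gamma)\},\qquad
\|v\|_{V^k}=\|v\|_{H^k(\Omega)}+\|v\|_{H^k(\Gamma)} .
\]
The energy space is $V=V^1$. We give it the equivalent norm $\|\cdot\|_V$ that
comes from
\[
(v,w)_V=\int_\Omega\nabla v\cdot\nabla w\,dx
+\int_\Gamma(\nabla_\parallel v\cdot\nabla_\parallel w+vw)\,dS ,
\]
and define the energy by
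\[
E(v)=\frac12\|v\|_V^2+\int_\Omega F(v)\,dx,\qquad F(s)=\int_0^sf(r)\,dr .
\]

\begin{theorem}\label{main}
Assume \textup{(\textbf{F1})--(\textbf{F3})}. There is $\theta\in(0,\frac12)$,
depending only on $f$ and $\Omega$, with the following property. For each
$u_0\in V$, the solution $u$ of \eqref{ch}--\eqref{ini} converges in $V^3$, as
$t\to\infty$, to a solution $\psi$ of
\begin{equation}\label{sta}
-\Delta\psi+f(\psi)=0\ \text{ in }\Omega,\qquad
-\Delta_\parallel\psi+\partial_\nu\psi+\psi=0\ \text{ on }\Gamma .
\end{equation}
Moreover, there is a constant $C$, depending on the solution, such that for all
$t\ge1$
\begin{equation}\label{rate}
\|u(t)-\psi\|_{H^3(\Omega)}+\|u(t)-\psi\|_{H^3(\Gamma)}+\|u_t(t)\|_V
\le C(1+t)^{-\theta/(1-2\theta)} .
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{Wu}, where $\theta$ is allowed to depend on $\psi$.
The proof below also gives \eqref{rate} with the particular exponent used there
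(Remark~\ref{exponent}).

Results of this type rest on the gradient inequality of \L ojasiewicz
\cite{Lo}, which Simon \cite{Si} carried over to infinite dimensions; see also
\cite{Je,HJ15}. The proof in \cite{Wu} has five stages.
\begin{enumerate}
\item[(a)] Uniform bounds in $H^{3+\gamma}$, quoted from \cite{Gal2}, give a
compact $\omega$-limit set made of equilibria.
\item[(b)] Reduction to the kernel of the linearized operator gives a gradient
inequality near one of them, under a homogeneous boundary condition.
\item[(c)] An auxiliary elliptic problem supplies the missing boundary term.
\item[(d)] An exit-time argument keeps the orbit near that equilibrium. This
gives convergence, and then a rate in a negative norm.
\item[(e)] Two rounds of energy estimates lift the rate to $V$ and to $V^3$.
\end{enumerate}
General results shorten some of these stages. An abstract gradient inequality
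\cite{Chill,HJ15} can replace (b) and (c), the reduction being then carried out
inside the quoted theorem. Chill and Mildner \cite{CM} weaken the compactness
needed in (a). They assume the gradient inequality, keep the exit-time
argument, and obtain convergence in the topology of the energy. Later work on
related boundary conditions \cite{FW,LW,KPSY} likewise uses a gradient
inequality near the $\omega$-limit set.

We replace this scheme by two observations. Both come from the fact that $f'$
is bounded below.

First, for a suitable linear map $P$ into $\R^N$, the functional
$E(v)+\frac12|Pv-\xi|^2$ is uniformly convex in $v$. Its minimum $g(\xi)$ is
analytic on all of $\R^N$, and convexity compares $E(v)$ with $g(Pv)$ for
\emph{every} $v\in V^2$. The resulting gradient inequality contains the
boundary term from the start. It holds whenever the chemical potential is
small, so there is no equilibrium to find in advance and no neighborhood in
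which to trap the orbit.

Second, a combination of $E(u)$ and $\|\mu\|^2_{H^1(\Omega)}$ is a Lyapunov
function whose dissipation controls $\|u_t\|_V^2$. It shows at once that
$\mu\to0$, and \L ojasiewicz's argument applied to it gives convergence and the
rate directly in $V$. One application of Gronwall's lemma and linear elliptic
regularity then finish the proof. No bound uniform in time and no
infinite-dimensional gradient inequality is quoted.

Several ingredients have earlier sources. Simon \cite{Si} makes the gradient
locally invertible by adding the projection onto the kernel; we add a larger
operator of finite rank and invert globally. Eliminating high modes by
convexity is the idea of the saddle point reduction \cite{Am}, and a splitting
into convex and compact parts is used for gradient inequalities in \cite{FIP}.
The function $g$ is an envelope of Moreau type; for \L ojasiewicz exponents of
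Moreau envelopes in finite dimensions see \cite{LP}. Perturbing the energy and
deriving a rate from a differential inequality are familiar from the work of
Haraux and Jendoubi \cite{HJ01,HJ15}. The identities \eqref{q} and \eqref{qprime}
and the final elliptic step appear in \cite[Section 5]{Wu}, where they are used
after convergence has been proved.

Section 2 lists the quoted results and introduces the Lyapunov function.
Section 3 treats the stationary problem and its penalized form. Section 4
proves the gradient inequality, and Section 5 proves Theorem~\ref{main}.

\section{Preliminaries}

Let $\HH=L^2(\Omega)\times L^2(\Gamma)$, with inner product
$\langle\cdot,\cdot\rangle$. A function $v\in H^1(\Omega)$ is identified with
$(v,v|_\Gamma)\in\HH$. Put
\[
a(v,w)=\int_\Omega\nabla v\cdot\nabla w\,dx+\int_\Gamma vw\,dS,\qquad
\|v\|_1=a(v,v)^{1/2}.
\]
Then $\|\cdot\|_1$ is an equivalent norm on $H^1(\Omega)$, and we have
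$\|v\|_\HH\le C\|v\|_1$ and $\|v\|_1\le\|v\|_V$. Recall that
$V^2\subset C(\overline\Omega)$ continuously, since $n\le3$. Define
$B,G:V^2\to\HH$ by
\[
Bv=(-\Delta v,\,-\Delta_\parallel v+\partial_\nu v+v),\qquad
G(v)=Bv+(f(v),0).
\]
Green's formula gives
\begin{equation}\label{green}
\langle Bv,h\rangle=(v,h)_V\qquad(v\in V^2,\ h\in V).
\end{equation}
Hence $E'(v)h=\langle G(v),h\rangle$ for $v,h\in V^2$. Problem \eqref{sta} is
the equation $G(\psi)=0$.

By (\textbf{F1}), on each compact interval there is a bound
$|f^{(k)}|\le Cr^{-k}k!$ for all $k$. For $v\in C(\overline\Omega)$, the series
$\sum_k f^{(k)}(v)h^k/k!$ therefore converges absolutely to $f(v+h)$ in
$C(\overline\Omega)$ when $\|h\|_\infty$ is small. The same holds for $F$. Thus
$G$ and $E$ are analytic on $V^2$. By (\textbf{F3}), there are $M,R>0$ such
that
\begin{equation}\label{MR}
f'(s)\ge-M\ \text{ for all }s,\qquad sf(s)\ge0\ \text{ for }|s|\ge R .
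\end{equation}
In particular $F$ and $E$ are bounded below.

We use three classical results.
\begin{itemize}
\item[(A)] \emph{Linear elliptic regularity.} For $k=0,1$, the operator $B$ is
an isomorphism from $V^{k+2}$ onto $H^k(\Omega)\times H^k(\Gamma)$
\cite[Lemma A.1, Corollary A.1]{MZ}. Also \cite[Chapter 2]{LM}, for
$v\in H^2(\Omega)$,
\[
\|v\|_{H^2(\Omega)}\le C\big(\|\Delta v\|
+\|\partial_\nu v+v\|_{H^{1/2}(\Gamma)}\big).
\]
\item[(B)] \emph{Inverse function theorem} \cite[Corollary 4.37]{Ze}. If an
analytic map between Banach spaces has a bijective derivative at a point, then
it maps a neighborhood of that point bijectively onto an open set, with
analytic inverse.
\item[(C)] \emph{\L ojasiewicz's inequality} \cite{Lo}. If $g$ is real analytic
near $\xi_0\in\R^N$, then there are $\theta\in(0,\frac12)$ and $C$ such that
$|g(\xi)-g(\xi_0)|^{1-\theta}\le C|\nabla g(\xi)|$ for $\xi$ near $\xi_0$.
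(This is trivial if $\nabla g(\xi_0)\ne0$.)
\end{itemize}

The solution in Theorem~\ref{main} is the one given by Gal's well-posedness
theorem, which is also the starting point of \cite{Wu}.

\begin{theorem}[{\cite[Section 4]{Gal}, \cite[Sections 3, 4]{Gal2}}]\label{wp}
Assume \textup{(\textbf{F1})--(\textbf{F3})} and let $u_0\in V$. Then
\eqref{ch}--\eqref{ini} has a unique global solution, and this solution is
smooth on $(0,\infty)\times\overline\Omega$.
\end{theorem}

Smoothness serves only to justify our computations and to handle compact time
intervals. Equations \eqref{ch}--\eqref{var} say that $\mu=G(u)$ in $\HH$ and
\begin{equation}\label{robin}
\Delta\mu=u_t\ \text{ in }\Omega,\qquad
\partial_\nu\mu+\mu=-u_t\ \text{ on }\Gamma .
\end{equation}
Thus, for $t>0$ and $h\in V$,
\begin{align}
\langle u_t,h\rangle&=-a(\mu,h),\label{w1}\\
\langle\mu,h\rangle&=(u,h)_V+\int_\Omega f(u)h\,dx .\label{w2}
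\end{align}
In particular,
\begin{equation}\label{energy}
\frac{d}{dt}E(u)=\langle\mu,u_t\rangle=-\|\mu\|_1^2 ,
\end{equation}
so $E(u(t))$ decreases to a finite limit $E_\infty$. With $K=M^2+1$, set
\[
L(t)=K\big(E(u(t))-E_\infty\big)+\|\mu(t)\|_1^2,\qquad D(t)=-L'(t).
\]

\begin{lemma}\label{lyap}
For $t>0$ we have $D\ge\|\mu\|_1^2+\|u_t\|_V^2$. Moreover, $L(t)$ decreases to
$0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $q=\langle\mu_t,u_t\rangle$. Take $h=u_t$ in the time derivative of
\eqref{w2}, and $h=\mu_t$ in \eqref{w1}. This gives
\begin{equation}\label{q}
q=\|u_t\|_V^2+\int_\Omega f'(u)u_t^2\,dx,\qquad
\frac{d}{dt}\|\mu\|_1^2=-2q .
\end{equation}
Taking $h=u_t$ in \eqref{w1} gives $\|u_t\|^2\le\|\mu\|_1\|u_t\|_V$. Hence, by
\eqref{MR},
\begin{equation}\label{qlow}
2q\ge2\|u_t\|_V^2-2M\|\mu\|_1\|u_t\|_V\ge\|u_t\|_V^2-M^2\|\mu\|_1^2 ,
\end{equation}
and therefore
\begin{equation}\label{D}
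D=K\|\mu\|_1^2+2q\ge\|\mu\|_1^2+\|u_t\|_V^2 .
\end{equation}
Being nonnegative and nonincreasing, $L$ has a limit. This is also the limit of
$\|\mu\|_1^2$, which is integrable on $(1,\infty)$ by \eqref{energy}. So the
limit is $0$.
\end{proof}

\section{Stationary Problem}

We first show that $G(v)$ controls $v$. The argument is the usual maximum
principle; compare \cite[Appendix]{MZ}.

\begin{lemma}\label{bound}
\textup{(i)} For each $r>0$, the set $\{v\in V^2:\|G(v)\|_\HH\le r\}$ is
bounded in $V^2$.

\textup{(ii)} If $v_j\in V^2$, $v_j\to v$ in $V$ and $G(v_j)\to y$ in $\HH$,
then $v\in V^2$ and $G(v)=y$.
\end{lemma}

\begin{proof}
(i) Let $z=B^{-1}G(v)$, so that $\|z\|_\infty\le Cr$ by (A) and
$B(v-z)=-(f(v),0)$. Put $\varphi=(v-z-R-\|z\|_\infty)^+\in V$. Where
$\varphi>0$ we have $v>R$, and hence $f(v)\ge0$. By \eqref{green},
\[
\|\varphi\|_V^2\le(v-z,\varphi)_V=-\int_\Omega f(v)\varphi\,dx\le0 .
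\]
Thus $v\le R+2\|z\|_\infty$, and symmetrically $v\ge-R-2\|z\|_\infty$. So
$f(v)$ is bounded in terms of $r$, and (i) follows from (A) and the identity
\begin{equation}\label{inv}
v=B^{-1}\big(G(v)-(f(v),0)\big).
\end{equation}

(ii) The $v_j$ are uniformly bounded by (i), so $f(v_j)\to f(v)$ in
$L^2(\Omega)$. By \eqref{inv}, the $v_j$ converge in $V^2$, and $G$ is
continuous on $V^2$.
\end{proof}

Next we choose the penalty. Let $(e_j)$ be an orthonormal basis of
$L^2(\Omega)$ made of eigenfunctions of the Neumann Laplacian, with eigenvalues
$0=\lambda_1\le\lambda_2\le\cdots$. Fix $N$ with $\lambda_{N+1}\ge2M$, and
define
\[
P:\HH\to\R^N,\qquad
P(y_\Omega,y_\Gamma)=\sqrt M\,\Big(\int_\Omega y_\Omega\,e_j\,dx\Big)_{j=1}^N .
\]
Expansion in this basis gives $M\|h\|^2\le|Ph|^2+\frac12\|\nabla h\|^2$ for
$h\in V$. By \eqref{MR},
\begin{equation}\label{coer}
\|h\|_V^2+\int_\Omega f'(v)h^2\,dx+|Ph|^2\ge\frac12\|h\|_V^2
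\qquad(v\in V^2,\ h\in V).
\end{equation}
Let $P^*:\R^N\to\HH$ be the adjoint of $P$, and put $\Phi=G+P^*P$.

\begin{lemma}\label{diffeo}
The map $\Phi:V^2\to\HH$ is bijective, its inverse is analytic, and
\begin{equation}\label{lip}
\|v-w\|_V\le C\|\Phi(v)-\Phi(w)\|_\HH\qquad(v,w\in V^2).
\end{equation}
\end{lemma}

\begin{proof}
For $h\in V^2$, the left side of \eqref{coer} is $\langle\Phi'(v)h,h\rangle$.
Integration along the segment from $w$ to $v$ gives
$\frac12\|v-w\|_V^2\le\langle\Phi(v)-\Phi(w),v-w\rangle$. This proves
\eqref{lip} and injectivity.

The range of $\Phi$ is closed. Indeed, if $\Phi(v_j)\to y$, then $v_j$
converges in $V$ to some $v$ by \eqref{lip}. Hence $G(v_j)\to y-P^*Pv$, and
$\Phi(v)=y$ by Lemma~\ref{bound}(ii).

Now let $v\in V^2$ and $y\in\HH$. By \eqref{coer} and the Lax--Milgram lemma,
there is exactly one $h\in V$ with
\[
(h,\varphi)_V=\big\langle y-(f'(v)h,0)-P^*Ph,\ \varphi\big\rangle
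\qquad\text{for all }\varphi\in V .
\]
By (A) and \eqref{green}, this says that $h\in V^2$ and $\Phi'(v)h=y$. So
$\Phi'(v)$ is bijective. By (B), the range of $\Phi$ is open and $\Phi^{-1}$ is
analytic on it. Being open and closed, the range is all of $\HH$.
\end{proof}

\section{Global \L ojasiewicz--Simon Inequality}

For $\xi\in\R^N$ consider, on $V^2$, the functional
\[
E_\xi(v)=E(v)+\frac12|Pv-\xi|^2,\qquad
E_\xi'(v)h=\langle\Phi(v)-P^*\xi,h\rangle .
\]
It is convex by \eqref{coer}, so it attains its minimum at its critical point
$w(\xi)=\Phi^{-1}(P^*\xi)$. By Lemma~\ref{diffeo}, the minimum value
\[
g(\xi)=E_\xi(w(\xi))
\]
is analytic on $\R^N$. Since $E_\xi'(w(\xi))=0$, the chain rule gives
$\nabla g(\xi)=\xi-Pw(\xi)$.

\begin{lemma}\label{compare}
For all $v\in V^2$,
\[
|\nabla g(Pv)|\le C\|G(v)\|_\HH,\qquad 0\le E(v)-g(Pv)\le C\|G(v)\|_\HH^2 .
\]
\end{lemma}

\begin{proof}
Let $\xi=Pv$ and $w=w(\xi)$. Then $\Phi(v)-\Phi(w)=\Phi(v)-P^*\xi=G(v)$, so
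$\|v-w\|_V\le C\|G(v)\|_\HH$ by \eqref{lip}. Both claims follow, because
$\nabla g(\xi)=P(v-w)$ and, by convexity,
\[
0\le E(v)-g(\xi)=E_\xi(v)-E_\xi(w)\le\langle G(v),v-w\rangle .\qedhere
\]
\end{proof}

\begin{lemma}\label{LS}
There are a finite set $\Sigma\subset\R$ and constants $\theta\in(0,\frac12)$
and $C$, depending only on $f$ and $\Omega$, such that
\[
\dist(E(v),\Sigma)^{1-\theta}\le C\|G(v)\|_\HH
\qquad\text{for all $v\in V^2$ with }\|G(v)\|_\HH\le1 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{bound}(i), the points $Pv$ in question lie in a fixed closed ball
of $\R^N$. By (C), this ball is covered by finitely many open sets
$U_j\ni\xi_j$ on which
\[
|g-g(\xi_j)|\le1,\qquad |g-g(\xi_j)|^{1-\theta_j}\le C|\nabla g|,
\]
with $\theta_j\in(0,\frac12)$. Let $\theta=\min_j\theta_j$, and let $\Sigma$ be
the set of the values $g(\xi_j)$. If $Pv\in U_j$, Lemma~\ref{compare} gives
\begin{align*}
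|E(v)-g(\xi_j)|^{1-\theta}
&\le|E(v)-g(Pv)|^{1-\theta}+|g(Pv)-g(\xi_j)|^{1-\theta}\\
&\le C\|G(v)\|_\HH^{2(1-\theta)}+C\|G(v)\|_\HH .
\end{align*}
Since $2(1-\theta)>1$ and $\|G(v)\|_\HH\le1$, the lemma follows.
\end{proof}

\section{Convergence to equilibrium and convergence rate}

We now prove Theorem~\ref{main}, with $\theta$ as in Lemma~\ref{LS}. From here
on, constants may depend on the solution.

\medskip
\noindent\textbf{Part I. Convergence to Equilibrium}

By Lemma~\ref{lyap}, $G(u)=\mu\to0$ in $\HH$. Hence Lemma~\ref{LS} applies to
$u(t)$ for all large $t$, and letting $t\to\infty$ in it shows that
$E_\infty\in\Sigma$. As $\Sigma$ is finite,
$\dist(E(u),\Sigma)=E(u)-E_\infty$ for large $t$. So there is $t_0\ge1$ such
that
\begin{equation}\label{LSu}
\big(E(u)-E_\infty\big)^{1-\theta}\le C\|\mu\|_1,\qquad \|\mu\|_1\le1
\qquad(t\ge t_0).
\end{equation}
Using $2(1-\theta)>1$ again, we get
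\begin{equation}\label{key}
L^{1-\theta}\le C\|\mu\|_1\le CD^{1/2}\qquad(t\ge t_0).
\end{equation}

Suppose first that $L$ never vanishes. Then \eqref{key} and \eqref{D} give, for
$t\ge t_0$ and some $\delta>0$,
\begin{gather*}
-(L^\theta)'=\theta L^{\theta-1}D\ge\delta D^{1/2}\ge\delta\|u_t\|_V,\\
(L^{2\theta-1})'=(1-2\theta)L^{2\theta-2}D\ge\delta .
\end{gather*}
Integrating, we obtain for $t\ge t_0$
\begin{equation}\label{decay}
\int_t^\infty\|u_t\|_V\,ds\le CL(t)^\theta,\qquad
L(t)\le C(1+t)^{-1/(1-2\theta)} .
\end{equation}
If $L$ vanishes at some time, then $L$ and $u_t$ vanish from that time on by
Lemma~\ref{lyap}, and \eqref{decay} holds after we increase $t_0$.

By \eqref{decay}, $u(t)$ converges in $V$ to some $\psi$, and
\begin{equation}\label{Vrate}
\|u(t)-\psi\|_V\le C(1+t)^{-\theta/(1-2\theta)}\qquad(t\ge t_0).
\end{equation}
Lemma~\ref{bound}(ii) shows that $\psi\in V^2$ and $G(\psi)=0$, which is
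\eqref{sta}. Since $f(\psi)\in H^1(\Omega)$, we have $\psi\in V^3$ by (A).

\medskip
\noindent\textbf{Part II. Convergence Rate}

For $t\ge1$ we have $\|\mu\|_1^2\le L(1)$. By Lemma~\ref{bound}(i), $u(t)$ is
therefore bounded in $V^2\subset C(\overline\Omega)$, uniformly in $t\ge1$.

We begin with $u_t$. Differentiate the formula for $q$ in \eqref{q}. Using the
time derivatives of \eqref{w2} and \eqref{w1}, with $h=u_{tt}$ and $h=\mu_t$
respectively, we find
\begin{equation}\label{qprime}
q'=2\langle\mu_t,u_{tt}\rangle+\int_\Omega f''(u)u_t^3\,dx
=-2\|\mu_t\|_1^2+\int_\Omega f''(u)u_t^3\,dx .
\end{equation}
Since $V\subset L^3(\Omega)$, it follows that $q'\le C\|u_t\|_V^3\le CD^{3/2}$
for $t\ge1$. Also $-2q\le M^2D$, by \eqref{qlow} and \eqref{D}. Therefore
\[
D'=-2Kq+2q'\le C(1+D)D\qquad(t\ge1).
\]
Because $\int_1^\infty D\,dt=L(1)<\infty$, Gronwall's lemma gives
$D(t)\le CD(s)$ whenever $1\le t-1\le s\le t$. Integrating in $s$, we get
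\[
\|u_t(t)\|_V^2\le D(t)\le C\int_{t-1}^tD\,ds\le CL(t-1)\qquad(t\ge2).
\]
By \eqref{decay}, and since $\theta<\frac12$,
\begin{equation}\label{utrate}
\|u_t(t)\|_V\le C(1+t)^{-\theta/(1-2\theta)}\qquad(t\ge t_0+1).
\end{equation}

It remains to estimate $u-\psi$ in $V^3$. We have
\begin{equation}\label{diff}
B(u-\psi)=\mu-(f(u)-f(\psi),0).
\end{equation}
By the trace theorem, (A) and \eqref{robin},
\[
\|\mu\|_{H^1(\Omega)}+\|\mu\|_{H^1(\Gamma)}\le C\|\mu\|_{H^2(\Omega)}
\le C\|u_t\|_V .
\]
Next, write
$\nabla(f(u)-f(\psi))=f'(u)\nabla(u-\psi)+(f'(u)-f'(\psi))\nabla\psi$. As $u$
and $\psi$ are uniformly bounded and $H^1(\Omega)\subset L^4(\Omega)$,
\begin{align*}
\|f(u)-f(\psi)\|_{H^1(\Omega)}
&\le C\|u-\psi\|_{H^1(\Omega)}
+C\|u-\psi\|_{L^4(\Omega)}\|\nabla\psi\|_{L^4(\Omega)}\\
&\le C\|u-\psi\|_V .
\end{align*}
Applying (A) with $k=1$ to \eqref{diff}, we conclude that
\[
\|u-\psi\|_{V^3}\le C\big(\|u_t\|_V+\|u-\psi\|_V\big)\qquad(t\ge1).
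\]
Together with \eqref{Vrate} and \eqref{utrate}, this proves \eqref{rate} for
$t\ge t_0+1$. On $[1,t_0+1]$ the left side of \eqref{rate} is continuous, so
\eqref{rate} holds for all $t\ge1$ with a larger $C$. In particular
$u(t)\to\psi$ in $V^3$, and Theorem~\ref{main} is proved. \qed

\begin{remark}\label{exponent}
Nothing is lost by using a uniform exponent. From \eqref{LSu} on, the argument
works for any $\theta\in(0,\frac12)$ for which \eqref{LSu} holds at large
times. We now know that $u(t)\to\psi$ in $V^3$, and so $E_\infty=E(\psi)$.
Hence \eqref{rate} holds for every $\theta\in(0,\frac12)$ such that
$|E(v)-E(\psi)|^{1-\theta}\le C\|G(v)\|_\HH$ for $v$ near $\psi$ in $V^3$. This
includes the exponent used in \cite{Wu}.
\end{remark}

\begin{remark}\label{constants}
For general $\alpha,\beta,b,c>0$, give the boundary integral the weight $1/b$
in $\langle\cdot,\cdot\rangle$ and the weight $c/b$ in $a$. Give the two
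boundary terms of $(\cdot,\cdot)_V$ the weights $\alpha$ and $\beta$, and let
the second component of $Bv$ be
$b(-\alpha\Delta_\parallel v+\partial_\nu v+\beta v)$. The boundary equation in
\eqref{robin} becomes $b\,\partial_\nu\mu+c\mu=-u_t$, while \eqref{green},
\eqref{w1} and \eqref{w2} are unchanged. Now $\|v\|_1\le\kappa\|v\|_V$ with
$\kappa^2=\max\{1,c/(b\beta)\}$. The same proof applies, with $\kappa M$ in
place of $M$ in \eqref{qlow}, in the resulting bound for $-2q$, and in the
definition of $K$.
\end{remark}

\end{document}
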